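\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{On the distance theorem for the circular Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a continuous function has zero integrals over all spheres
centered on an algebraic hypersurface $S$. G.~Ambartsoumian and
P.~Kuchment showed that $S$ then never lengthens the way to the
support: the distance to the support along paths avoiding $S$ is the
Euclidean one. Their proof uses smoothing, the wave equation, an energy
computation in a non-smooth space-time region, and a unique
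continuation theorem. This note gives a short self-contained proof
based on two calculus identities for integrals over balls. It applies
directly to continuous functions and to any closed set $S$.
\end{abstract}

\section{Introduction}

In thermoacoustic tomography one tries to recover a function from its
integrals over spheres centered on a set $S$ of detectors (see the
survey \cite{KK}). The first question is for which $S$ these data
determine the function. For compactly supported functions in the plane
it was answered by M.~Agranovsky and E.~T.~Quinto \cite{AQ}, who used
microlocal analysis and zero sets of harmonic polynomials.

D.~Finch, S.~Patch, and Rakesh \cite{FPR} introduced a different
approach, which compares the arrival times of free waves with those of
waves that have to go around $S$. G.~Ambartsoumian and P.~Kuchment
\cite{AK} developed it into a general theorem on distances to the
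support of a function with zero data. From that theorem they derived
their restrictions on non-injectivity sets, such as the ruled structure
later used in \cite{Ag}.

The purpose of this note is to prove their theorem more simply. We keep
the plan of \cite{FPR,AK}, an energy estimate followed by a
continuation argument, but change the unknowns. In place of the
solution of the wave equation we use the integral and the first moment
of the function over a ball. They satisfy two first order identities,
from which both steps follow in a few lines. The only tools needed are
the Gauss formula for a ball and the theorems of Fubini, Rademacher,
and Weierstrass.

Section \ref{S:known} fixes the notation and describes the earlier
work. Section \ref{S:main} contains the theorem and its proof. Some
remarks conclude the note.

\section{Statement of the problem and earlier results}\label{S:known}

Throughout, $n\ge2$ and $B(p,t)$ is the open ball in $\RR^n$ with
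center $p$ and radius $t$. Functions are real valued; in the complex
case the argument applies to the real and imaginary parts.

\begin{definition}
The {\bf circular Radon transform} of $f\in C(\RR^n)$ is
$$
Rf(p,t)=\int_{|y-p|=t}f(y)\,d\sigma(y),\qquad p\in\RR^n,\ t>0,
$$
where $d\sigma$ is the surface measure. We write $R_Sf=0$ if
$Rf(p,t)=0$ for all $p\in S$ and all $t>0$.
\end{definition}

Let $S\subset\RR^n$ be closed, and let $H^j$ be the connected
components of $\RR^n\setminus S$. They are open, and
$\partial H^j\subset S$.

\begin{definition}
The {\bf interior distance} $d^j(p,q)$ between $p,q\in H^j$ is the
infimum of the lengths of $C^1$ (equivalently, piecewise $C^1$) paths
from $p$ to $q$ in $H^j$. For $K\subset H^j$ we put
$$
\begin{array}{ll}
\dist^j(x,K)=\inf\limits_{q\in K}d^j(x,q) & \mbox{if } x\in H^j,\\[2mm]
\dist^j(x,K)=\liminf\limits_{H^j\ni p\to x}\dist^j(p,K)
   & \mbox{if } x\in\partial H^j.
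\end{array}
$$
\end{definition}

The Euclidean distance is denoted by $\dist$, and all distances to the
empty set are $+\infty$.

The main theorem of \cite{AK} (Theorem 14 in the preprint) concerns an
algebraic hypersurface $S$ and a function $f\in C(\RR^n)$ with
$R_Sf=0$. It says that for $x\in\overline{H^j}$ and $k\ne j$
\begin{equation}\label{E:AK}
\dist(x,\supp f\cap H^j)=\dist^j(x,\supp f\cap H^j)
\le\dist(x,\supp f\cap H^k),
\end{equation}
and that when $x$ also lies on $S$, the first two quantities are equal
to $\dist(x,\supp f)$.

The proof in \cite{AK} has four ingredients:
\begin{enumerate}
\item a reduction to smooth $f$ by radial mollifiers (this needs some
care, since a priori mollification could carry the support across $S$);
\item the formula expressing the solution of the wave equation through
$Rf$;
\item integration by parts in a space-time region bounded by
$S\times\RR$ and a cone of the metric $d^j$, justified by geometric
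measure theory or by piecewise analyticity of $d^j$;
\item a unique continuation theorem of Holmgren--John type, quoted from
\cite{FPR}.
\end{enumerate}
The later related arguments known to us \cite{SU,St} treat variable
sound speed and rely on Tataru's unique continuation theorem.

Below, the first two ingredients are not needed. The third becomes the
fundamental theorem of calculus on intervals, and the fourth becomes an
induction on the degree of a polynomial.

Several of the devices we use are known. The induction is the classical
method of differentiating with respect to the center, found in
R.~Courant and D.~Hilbert \cite[Ch.~VI]{CH} and in L.~Zalcman \cite{Z}.
The version closest to ours is A.~Kawano's \cite[Lemma 2.7]{Ka}, where
it also serves to prove unique continuation for waves. Our identities
are a first order form of the Darboux equation, for which energy
arguments are standard \cite{CH,N}. Lipschitz weights are also a
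standard way to prove finite speed of propagation (e.g., \cite{MM}).
What we add is the choice of ball averages as unknowns. They are $C^1$
even when $f$ is only continuous, and their energy at radius zero
involves no derivatives of $f$.

\section{The distance theorem by elementary means}\label{S:main}

\begin{theorem}\label{T:main}
Let $S\subset\RR^n$ be closed and let $f\in C(\RR^n)$ satisfy $R_Sf=0$.
Then for every $j$ and every $x\in\overline{H^j}$
\begin{equation}\label{E:main}
\dist^j(x,\supp f\cap H^j)=\dist(x,\supp f\cap H^j)=\dist(x,\supp f).
\end{equation}
\end{theorem}

\begin{remark}
Since $\dist(x,\supp f)\le\dist(x,\supp f\cap H^k)$ for every $k$, this
contains (\ref{E:AK}), as well as the assertion of \cite{AK} about
points of $S$. Nothing is assumed about the regularity of $S$ or the
growth of $f$.
\end{remark}

For $g\in C(\RR^n)$, $p\in\RR^n$, and $t>0$ put
$$
Ag(p,t)=\int_{B(p,t)}g(y)\,dy,\qquad
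Vg(p,t)=\int_{B(p,t)}(y-p)\,g(y)\,dy.
$$
The components of the vector $Vg$ are
\begin{equation}\label{E:comp}
(Vg)_i=A(y_ig)-p_i\,Ag.
\end{equation}
The operators $\nabla$ and $\dv$ will always act in the variable $p$.

\begin{lemma}\label{L:id}
For any continuous $g$, the functions $Ag$ and $Vg$ are $C^1$ on
$\RR^n\times(0,\infty)$, and
\begin{equation}\label{E:id}
\partial_tVg=t\,\nabla Ag,\qquad \dv Vg=t\,\partial_tAg-n\,Ag.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We have
$$
\partial_tAg=\int_{|y-p|=t}g\,d\sigma,\qquad
\nabla Ag=\frac1t\int_{|y-p|=t}(y-p)\,g\,d\sigma .
$$
The first formula follows from polar coordinates. The second is the
Gauss formula if $g\in C^1$, and it extends to continuous $g$ by
locally uniform approximation. Hence $Ag$ is $C^1$, and so is $Vg$ by
(\ref{E:comp}). Applying these formulas in (\ref{E:comp}), we get
$$
\partial_tVg=\int_{|y-p|=t}(y-p)\,g\,d\sigma,\qquad
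\dv Vg=\frac1t\int_{|y-p|=t}|y-p|^2g\,d\sigma-n\,Ag,
$$
which is (\ref{E:id}). $\Box$

\medskip
\noindent{\bf Proof of the theorem.} Write $H=H^j$. It suffices to
consider $x\in H$, since (\ref{E:main}) then extends to $\partial H$ by
continuity of the Euclidean distances. Clearly
$$
\dist^j(x,\supp f\cap H)\ge\dist(x,\supp f\cap H)\ge\dist(x,\supp f).
$$
So we fix $r$ with $0<r<\dist^j(x,\supp f\cap H)$ and have to show that
$f=0$ in $B(x,r)$.

Let $d(p)=d^j(x,p)$ for $p\in H$. Then $d(p)\ge|p-x|$, and $f(p)=0$
whenever $d(p)<r$. The function $d$ is $1$-Lipschitz on every segment
in $H$, so $|\nabla d|\le1$ a.e.\ by Rademacher's theorem. Consider the
open set
$$
\Omega=\{(p,t):\ p\in H,\ 0<t<r-d(p)\}.
$$

\smallskip
\noindent{\em Step 1: $Af=0$ in $\Omega$.} Put
$$
u=\frac{Af}{t^n}=\int_{|z|<1}f(p+tz)\,dz,\qquad
v=\frac{Vf}{t^{n+1}}=\int_{|z|<1}z\,f(p+tz)\,dz .
$$
These functions are continuous up to $t=0$, where $u=|B(0,1)|\,f$ and
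$v=0$. Since $\partial_tAf=Rf$ and $\partial H\subset S$, we have $u=0$
for $p\in\partial H$. The identities (\ref{E:id}) become
$$
u_t=\dv v,\qquad v_t=\nabla u-\frac{n+1}{t}\,v .
$$
Hence $e=u^2+|v|^2$ satisfies $e_t\le2\dv(uv)$. With the weight
$w=\max(r-t-d(p),0)$, we obtain for each $t\in(0,r)$ and a.e.\ $p\in H$
\begin{equation}\label{E:energy}
\begin{split}
\partial_t(w^2e)&\le-2we+2w^2\dv(uv)\\
&=2\dv(w^2uv)-2w\,(e-2u\,v\cdot\nabla d)\ \le\ 2\dv(w^2uv),
\end{split}
\end{equation}
because $2|u|\,|v|\le e$.

The field $X=w^2uv$ satisfies $\int_H\dv X\,dp=0$. Indeed, a line
parallel to the $i$-th axis meets $H$ in disjoint open intervals. On
each of them $X_i$ is Lipschitz and tends to zero at both ends, since
$u=0$ on $\partial H$ and $w=0$ outside $B(x,r)$. So $\partial_iX_i$
has zero integral over each interval. As $\partial_iX_i$ is bounded and
has bounded support, Fubini's theorem gives the claim.

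Integrating (\ref{E:energy}) over $H$, we see that the continuous
function
$$
E(t)=\int_Hw^2e\,dp\ \ge0
$$
is non-increasing on $[0,r)$. But $E(0)=0$, since $f(p)=0$ wherever
$w(p,0)>0$. Thus $E\equiv0$, and so $u=0$ in $\Omega$.

\smallskip
\noindent{\em Step 2: $f=0$ in $B(x,r)$.} Suppose that $g$ is
continuous and $Ag=0$ in $\Omega$. By (\ref{E:id}), $\partial_tVg=0$ in
$\Omega$. Since $Vg\to0$ as $t\to0$, it follows that $Vg=0$ in
$\Omega$. By (\ref{E:comp}), $A(y_ig)=0$ in $\Omega$ for every $i$.

Starting from $g=f$, we conclude by induction that $A(Pf)=0$ in
$\Omega$ for all polynomials $P$. At $p=x$ this reads
$$
\int_{B(x,t)}P(y)f(y)\,dy=0,\qquad 0<t<r .
$$
By the Weierstrass theorem we may replace $P$ by $f$. Hence $f=0$ in
$B(x,r)$. $\Box$

\medskip
We record two consequences. For $p\notin S$, let $\dist_S(p,K)$ be the
infimum of the lengths of $C^1$ paths from $p$ to $K$ that avoid $S$.
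Such a path stays in one component $H^j$, so Theorem \ref{T:main} gives

\begin{corollary}
If $S$ is closed, $f\in C(\RR^n)$, and $R_Sf=0$, then
$\dist_S(p,\supp f)=\dist(p,\supp f)$ for all $p\notin S$.
\end{corollary}

In \cite{AK} (Theorem 18 in the preprint) this equality is obtained
when $S$ is algebraic or $f$ decays exponentially.

The proof of Theorem \ref{T:main} used only spheres of radius less than
$r$. It therefore also establishes a local statement of the kind
anticipated in the concluding remarks of \cite{AK}.

\begin{corollary}
Let $H\subset\RR^n$ be open and connected, $x\in H$, $r>0$, and
$f\in C(\RR^n)$. Suppose that $Rf(p,t)=0$ for $p\in\partial H$ and
$0<t<r$, and that $f$ vanishes at all points that can be joined to $x$
in $H$ by a $C^1$ path of length less than $r$. Then $f=0$ in $B(x,r)$.
\end{corollary}

\section{Additional remarks}

\begin{enumerate}
\item In \cite{AK} the metric $d^j$ is defined only inside $H^j$, and
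we extended $\dist^j$ to $\partial H^j$ by a limit. One could instead
use paths that start at $x\in\partial H^j$ and otherwise lie in $H^j$.
For algebraic $S$, (\ref{E:main}) holds with this convention too.
Indeed, $H^j$ is then semialgebraic, so the curve selection lemma
\cite[Proposition 8.1.13]{BCR} gives an analytic map
$\gamma:(-1,1)\to\RR^n$ with $\gamma(0)=x$ and
$\gamma((0,1))\subset H^j$. By (\ref{E:main}) at $\gamma(s)$, the new
distance from $x$ to $\supp f\cap H^j$ is at most
$$
\mbox{length}\,(\gamma|_{[0,s]})+\dist(\gamma(s),\supp f),
$$
which tends to $\dist(x,\supp f)$ as $s\to0^+$. The opposite inequality
is obvious.

\item For $x\in S$, the words ``any $j$'' in the theorem of \cite{AK}
must be read under its standing assumption $x\in\overline{H^j}$. For
example, the harmonic function $f=y_1y_2$ has $R_Sf=0$ for
$S=\{y_1y_2=0\}$. The point $(1,0,\dots,0)\in S$ belongs to $\supp f$,
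but is at distance $1$ from the component $\{y_1<0,\ y_2>0\}$.

\item Step 1 is quantitative. If $R_Sf=0$, then for any $x\in H$ and
$0<t<r$, with no assumption on $\supp f$, the inequality $E(t)\le E(0)$
gives
$$
\int_H(r-t-d(p))_+^2\left(\frac{Af(p,t)}{|B(p,t)|}\right)^2dp
\le\int_H(r-d(p))_+^2\,f(p)^2\,dp .
$$
Step 2 provides no corresponding estimate.
\end{enumerate}

\end{document}
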